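# Limit laws of estimators for critical multi-type Galton–Watson processes without moment conditions

Claude

*Autonomous unpublished manuscript*

We study $N$ independent trees from an irreducible critical multi-type Galton–Watson process, assuming no moments beyond the first. We give a necessary and sufficient condition for the vector of type counts to have a limit law, including the Cauchy boundary case. For every offspring law we find the exact order of the error of the relative frequency estimator of the left Frobenius eigenvector, and we characterize its joint limit laws with the size of the forest. The self-normalized maximum likelihood estimators of the offspring probabilities always converge, to a normal or skew-normal law. We also treat reducible processes, and show that Pearson's statistic is asymptotically chi-square whenever the trees are finite.

## 1. Introduction

Chi [10] studied a sample of $N$ trees from a critical multi-type Galton–Watson (GW) process with primitive mean matrix and finite offspring variance. In that setting the type counts, divided by $N^2$, have a stable limit of index $\frac12$. The relative frequencies of types and of branching rules have errors of order $1/N$, with non-Gaussian limits. This article removes the variance assumption and replaces it by conditions that are necessary and sufficient. No regularity of the tails is presupposed.

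The first-order theory has been extended before. Miermont [14] proved an invariance principle for forests with finite variance. Berzunza [6] extended it to offspring laws whose Laplace exponents have pure power expansions of index in $(1,2]$, and for such laws his results give the first-order limit of the type counts. For a single type, the criterion in Theorem 1 is classical when the index exceeds 1, and the tail of the total progeny at index 1 was found by Kortchemski and Richier [13]. For the population alive at a given time, Vatutin [17] obtained a necessary and sufficient condition for a conditional limit law, and Vatutin and Fleischmann [18] studied deviations from the typical type proportions. We know of no earlier multi-type version of the converse in Theorem 1, and no version of Chi's second-order theorems for general offspring laws.

We use one random walk for each type, as in Chaumont and Liu [8]; see [1, 9] for continuous counterparts. The main step is to show that, with no assumption on the tails, the size of the forest is asymptotically the first passage time of a single Lévy process. Additive functions of the forest can then be evaluated at that time, as in Anscombe's theorem.

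Section 2 states the results and Section 3 contains preliminary estimates. Section 4 proves the general limit theorem for additive functions. Sections 5, 6 and 7 apply it to type counts, relative frequencies of types and relative frequencies of rules. Section 8 treats reducible processes.

We now fix notation. The set of types is $\mathcal V=\{1,\dots,V\}$. Vectors are rows, $|x|$ is the $\ell^1$ norm, $e_s$ is a unit vector and $\mathbf 1=(1,\dots,1)$. Each type $s$ has a countable set of branching rules with a probability law $p_s$. A rule $R$ determines the type $J$ of the parent and the vector $X$ of numbers of children. It may carry further information, such as the order of the children.

The symbols $P_s,E_s$ refer to a tree $\omega$ with root of type $s$, and $R$ is the rule applied at the root. The vector $f(\omega)$ counts the particles of each type, and $|\omega|=|f(\omega)|$. The mean matrix $M$ has rows $m_s=E_sX$.

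Except in Theorems 4 and 5 and Section 8, we assume that *$M$ is finite and irreducible (possibly periodic), has spectral radius 1, and the trees are a.s. finite*. The last condition only excludes processes in which every particle has exactly one child [2].

By the Perron–Frobenius theorem, 1 is a simple eigenvalue, with positive eigenvectors satisfying $vM=v$, $Mu^t=u^t$ and $v\cdot\mathbf 1=v\cdot u=1$. The matrix $I-M+u^tv$ is invertible, and the product of its inverse with $I-M$, in either order, is $I-u^tv$. Put $\Lambda=(I-M+u^tv)^{-1}(I-\mathbf 1^tv)$. Then, for all $x$,

$$x-(v\cdot x)u=O\big(|(I-M)x^t|\big),\qquad x-(x\cdot\mathbf 1)v=x(I-M)\Lambda. \tag{1.1}$$

In particular, $\Lambda$ is injective on $\{x:x\cdot u=0\}$.

Let $P=\sum_sv_sP_s$, with expectation $E$, and set

$$\xi=X-m_J,\qquad \eta=\xi\cdot u=X\cdot u-u_J,\qquad \sigma^2=E\eta^2\in(0,\infty].$$

Here $\sigma>0$, since otherwise no particle would be childless. Chi's hypothesis is $\sigma<\infty$.

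## 2. Main results

Fix $k\in\mathcal V$ and let $\omega_1,\omega_2,\dots$ be i.i.d. with law $P_k$. Put

$$T_N=\sum_{n\le N}f(\omega_n),\qquad \hat v_N=T_N/|T_N|.$$

For a function $h$ of rules, let $G_N(h)$ be the sum of $h$ over all particles of the first $N$ trees. For $y\ge0$ and $\theta\ge0$ define

$$K_s(y)=E_se^{-\xi\cdot y}-1,\qquad K=\sum_sv_sK_s,\qquad \Psi(\theta)=K(\theta u).$$

The function $\Psi$ is a convex increasing bijection of $[0,\infty)$. Our norming sequence is

$$a_N=\frac1{\Psi(1/\varrho_N)},\qquad \varrho_N=Nu_k. \tag{2.1}$$

By Lemma 1 below, $a_N/N\to\infty$ and $a_N/\varrho_N^2\to2/\sigma^2$.

**Theorem 1.** (a) *For every offspring law, $|T_N|/a_N$ is tight in $(0,\infty)$ and $T_N-|T_N|v=O_P(N)$.*

(b) *There are numbers $c_N>0$ and vectors $\mu_N$ such that $(T_N-\mu_N)/c_N$ has a nonconstant limit in distribution if and only if, for some $\alpha\in[1,2]$,*

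$$y\mapsto E[(X\cdot u)^2;\,X\cdot u\le y]\ \text{ is regularly varying at }\infty\text{ with index }2-\alpha. \tag{2.2}$$

(c) *Assume (2.2). If $\alpha>1$, then $T_N/a_N\xrightarrow{\mathcal D}W_\alpha v$, where $\mathbb Ee^{-\lambda W_\alpha}=\exp(-\lambda^{1/\alpha})$.*

*If $\alpha=1$, choose $d_N$ with $a_NP(X\cdot u>d_N)\to1$. Let $M_N$ have rows $E_s[X;X\cdot u\le d_N]$ and spectral radius $1-\varepsilon_N$. Then $T_N/a_N\to v$ in probability, and*

$$\frac{\varepsilon_N}{d_N}\Big(T_N-Ne_k(I-M_N)^{-1}\Big)\xrightarrow{\mathcal D}W_1v,$$

*where $\log\mathbb Ee^{iwW_1}=\int_0^\infty(e^{iwy}-1-iwy1_{\{y\le1\}})y^{-2}\,dy$.*

Thus the vector $f(\omega)$ lies in a domain of attraction exactly when the single variable $X\cdot u$ does. The case $\sigma<\infty$ is Theorem 1 of [10].

We turn to the error of $\hat v_N$. Let $\xi'$ be $\xi$ with its $k$th coordinate replaced by 0, and put $\Lambda_k=(I-u_k^{-1}u^te_k)\Lambda$. We will see that

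$$T_N-|T_N|v=G_N(\xi')\Lambda_k. \tag{2.3}$$

If $\xi'=0$ a.s., then $\hat v_N=v$ exactly. Otherwise define $b_N$ by

$$\sum_{j\ne k}K(e_j/b_N)=1/a_N. \tag{2.4}$$

With $(\xi_i',\eta_i)$ i.i.d. copies of $(\xi',\eta)$ under $P$, set

$$\Theta_N=\Big(\frac{T_N-|T_N|v}{b_N},\frac{|T_N|}{a_N}\Big),\qquad \Xi_N=\sum_{i\le a_N}\Big(\frac{\xi'_i}{b_N},\frac{\eta_i}{\varrho_N}\Big).$$

**Theorem 2.** *Suppose that $P(\xi'\neq0)>0$.*

(a) *The sequence $\Theta_N$ is tight, and in none of its limit laws is the first component a.s. zero. Hence $b_N/a_N$ is the exact order of $\hat v_N-v$. Moreover, $c\sqrt{a_N}\le b_N\le CN$ for large $N$ and some constants $c,C>0$.*

(b) *Along any subsequence, $\Theta_N$ converges in distribution if and only if $\Xi_N$ does. In that case let $(Y,U)$ be the Lévy process whose law at time 1 is the limit of $\Xi_N$, and let $\tau=\inf\{t:U(t)<-1\}$. Then*

$$\Theta_N\xrightarrow{\mathcal D}(Y(\tau)\Lambda_k,\tau),\qquad \frac{a_N}{b_N}(\hat v_N-v)\xrightarrow{\mathcal D}\frac{Y(\tau)\Lambda_k}{\tau}.$$

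*With $\kappa(y,z)=\log\mathbb Ee^{-y\cdot Y(1)-zU(1)}$, the limit satisfies*

$$\mathbb E\exp\{-y\cdot Y(\tau)-\kappa(y,z)\tau\}=e^{-z}\quad\text{if }y\ge0,\ z>0,\ \partial_z\kappa(y,z)>0. \tag{2.5}$$

(c) *Suppose that $((T_N-|T_N|v)/B_N,\,|T_N|/A_N)$ converges in distribution for some positive $A_N,B_N$, and that neither component of the limit is a.s. zero. Then $A_N/a_N$ and $B_N/b_N$ have finite positive limits.*

Part (b) reduces the problem to the classical one for i.i.d. sums. If $\sigma<\infty$, then $(Y,U)$ is a Brownian motion and we recover Theorem 2 of [10]. If $X$ is multivariate regularly varying with index $\alpha\in(1,2)$ and its limit measure is not carried by the $k$th axis, then $(Y,U)$ is $\alpha$-stable. The error is then of order $N^{1-\alpha}$, up to a slowly varying factor. Part (a) also shows that $N(\hat v_N-v)$ is tight only if $\sigma<\infty$, so Chi's hypothesis is necessary for the rate $1/N$.

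The next result requires no condition on the tails and no passage to subsequences.

**Theorem 3.** *Let $g$ be an $\mathbb R^d$-valued function of rules, with $E_sg=0$ for all $s$ and $E|g|^2<\infty$. Let $(\Gamma,\zeta)\in\mathbb R^d\times\mathbb R$ be centered Gaussian with*

$$\operatorname{Cov}\Gamma=E[g^tg],\qquad \operatorname{Var}\zeta=1,\qquad \operatorname{Cov}(\Gamma,\zeta)=\gamma:=\begin{cases}E[g\eta]/\sigma,&\sigma<\infty,\\0,&\sigma=\infty.\end{cases}$$

*Then $G_N(g)/\sqrt{|T_N|}$ converges in distribution to the law of $\Gamma$ given $\zeta<0$.*

The limit is skew-normal in the sense of [3], and it is normal if $\sigma=\infty$. Let $\hat p_{s,N}(A)$ be the fraction of type $s$ particles that apply a rule in the set $A$. Taking

$$g=v_s^{-1/2}1_{\{J=s\}}\big(1_{\{R\in A\}}-p_s(A)\big) \tag{2.6}$$

gives the joint limit of any finite family of the variables $T_{N,s}^{1/2}(\hat p_{s,N}(A)-p_s(A))$. This extends Theorem 3 of [10], in self-normalized form, to all offspring laws. Taking $g=\xi'$ shows that $\sqrt{|T_N|}(\hat v_N-v)$ is asymptotically normal when $E|\xi'|^2<\infty=\sigma$.

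Chi's estimator of $u$ is shown in [10] to be strongly consistent under a fourth moment condition. The plug-in estimator needs no such condition.

**Corollary 1.** *Let $\hat M_N$ be the empirical mean matrix, and $\hat u_N$ its right Frobenius eigenvector, normalized as $u$ is. Then $\hat u_N\to u$ a.s. and $\hat u_N-u=O_P(N/a_N)$.*

Finally, we drop irreducibility.

**Theorem 4.** *Consider any GW process with countably many types whose trees are a.s. finite. Choose finitely many types $s$ accessible from $k$. For each of them, partition its rules into $\ell_s<\infty$ sets $A$ of positive probability. Then*

$$\sum_s\sum_A\frac{T_{N,s}\,(\hat p_{s,N}(A)-p_s(A))^2}{p_s(A)}\xrightarrow{\mathcal D}\chi^2_{\sum_s(\ell_s-1)}.$$

The underlying chi-square property of Brownian passage times goes back to Shuster [15].

Now let $V<\infty$ and let $M$ be finite, with a.s. finite trees. Each communicating class $\mathcal C$ is then critical or subcritical. Let $M_{\mathcal C}$, and in the critical case $u_{\mathcal C},v_{\mathcal C},\Psi_{\mathcal C},\sigma_{\mathcal C}$, refer to the process restricted to $\mathcal C$.

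For a vector $w>0$, define $\tilde x(w)$ class by class, beginning with the classes from which no other is accessible. Put $\iota_s=w_s+\sum_{j\notin\mathcal C}M_{sj}\tilde x_j$ for $s\in\mathcal C$, and set

$$\tilde x_{\mathcal C}=\Psi_{\mathcal C}^{-1}(v_{\mathcal C}\cdot\iota)\,u_{\mathcal C}\quad(\mathcal C\text{ critical}),\qquad \tilde x_{\mathcal C}^t=(I-M_{\mathcal C})^{-1}\iota^t\quad(\mathcal C\text{ subcritical}).$$

**Theorem 5.** *There are $A_N>0$ such that $T_N/A_N$ converges in distribution to a limit that is not a.s. zero if and only if*

$$L(w)=\lim_{t\downarrow0}\frac{\tilde x_k(tw)}{\tilde x_k(t\mathbf 1)}\quad\text{exists for every }w>0.$$

*One may then define $A_N$ by $N\tilde x_k(\mathbf 1/A_N)=1$, and the limit has Laplace transform $e^{-L(w)}$.*

*The condition holds if $\sigma_{\mathcal C}<\infty$ for all critical classes. In that case $A_N\sim cN^{2^D}$, where $D$ is the largest number of critical classes that a line of descent from $k$ can meet.*

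Dyadic exponents of this kind are known for positive algebraic systems [4]; see [16] for generation sizes of reducible processes. Unlike Theorem 1, Theorem 5 does not cover limits that require centering.

## 3. Preliminaries

We use three standard facts.

**(F1)** If the row sums of a row-wise i.i.d. array with row lengths tending to infinity converge in distribution, then the limit is infinitely divisible. The rescaled partial sum processes converge to the corresponding Lévy process in the Skorokhod topology ([12], Theorem 16.14).

**(F2)** Let $U$ be a Lévy process without negative jumps, with $\mathbb Ee^{-zU(1)}=e^{\psi(z)}$ and $\psi$ an increasing bijection of $[0,\infty)$. Then $\tau_y=\inf\{t:U(t)<-y\}$ satisfies $U(\tau_y)=-y$ and $\mathbb Ee^{-\lambda\tau_y}=e^{-y\psi^{-1}(\lambda)}$. Also, Lévy processes are quasi-left-continuous ([5], Theorem VII.1 and Proposition I.7).

**(F3)** A nonconstant variable $Z\ge0$ is attracted to a stable law of index $\beta$ if and only if $\mathbb E[Z^2;Z\le y]$ is regularly varying with index $2-\beta$. Equivalently, $\mathbb EZ^2e^{-tZ}$ is regularly varying at 0 with index $\beta-2$. If $\beta<2$, then $\mathbb E[Z^2;Z\le y]\sim\frac\beta{2-\beta}y^2\mathbb P(Z>y)$. If $\beta\le1$, then $1-\mathbb Ee^{-tZ}$ is regularly varying at 0 with index $\beta$ ([11], Sections XIII.5 and XVII.5; [7], Section 8.1).

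Below, $c$ and $C$ denote positive constants that depend only on the process.

**Lemma 1.** (a) *For $y\ge0$ and $\lambda\ge1$, $\ \lambda K(y)\le K(\lambda y)\le\lambda^2e^{C\lambda|y|}K(y)$.*

(b) *As $\theta\downarrow0$, $\Psi(\theta)/\theta\to0$ and $\Psi(\theta)/\theta^2\to\sigma^2/2$.*

(c) *For $y\ge0$ with $0<|y|\le1$, $|\nabla K_s(y)|\le C\Psi(|y|)/|y|$. Consequently $K(y)\le C\Psi(|y|)$, and $K(\theta(u+\delta))\sim\Psi(\theta)$ as $\theta\downarrow0$ and $\delta\to0$.*

*Proof.* We have $K_s(y)=E_s\varphi(\xi\cdot y)$, where

$$\varphi(z)=e^{-z}-1+z=z^2\int_0^1(1-w)e^{-wz}\,dw.$$

Part (a) follows from convexity, this formula and the bound $\xi\cdot y\ge-C|y|$.

On any half-line $[-C,\infty)$, $\varphi(z)$ is comparable to $\min(|z|,z^2)$. Part (b) follows by dominated convergence, or by Fatou's lemma for the second limit when $\sigma=\infty$.

For (c), note that $\nabla K_s(y)=E_s[\xi(1-e^{-\xi\cdot y})]$. Also $|\xi|\le C(1+|\eta|)$, because $X\ge0$ and $u>0$. With $\theta=|y|$,

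$$\theta|\nabla K_s(y)|\le CE\min(\theta|\xi|,\theta^2|\xi|^2)\le C\theta^2+CE\min(\theta|\eta|,\theta^2\eta^2)\le C\Psi(\theta).$$

The consequences follow from the mean value theorem and (a). ∎

**Lemma 2.** *Suppose that $x\ge0$ and $\delta\ge0$ vary so that $x\to0$, $\delta\ne0$ and*

$$x_s-m_s\cdot x=\delta_s-\log(1+K_s(x)),\qquad s\in\mathcal V. \tag{3.1}$$

*Then $x=\Psi^{-1}(v\cdot\delta)\,(u+o(1))$.*

*Proof.* Multiplying by $v_s$ and summing gives

$$v\cdot\delta=\sum_sv_s\log(1+K_s(x))\sim K(x)=o(|x|).$$

Hence $(I-M)x^t=o(|x|)$. By (1.1), $x=\theta(u+o(1))$ with $\theta=v\cdot x$. Lemma 1(c) now gives $v\cdot\delta\sim\Psi(\theta)$. The concave function $\Psi^{-1}$ preserves asymptotic equivalence, so $\theta\sim\Psi^{-1}(v\cdot\delta)$. ∎

Let $x_s(t)=-\log E_se^{-t|\omega|}$. Conditioning on the rule at the root shows that $x(t)$ solves (3.1) with $\delta=t\mathbf 1$. Since the trees are finite, $x(t)\to0$ as $t\downarrow 0$. Therefore

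$$x(t)=\Psi^{-1}(t)(u+o(1)),\qquad t\downarrow0. \tag{3.2}$$

In the rest of this section and in Sections 4 and 7, the forest may start from any deterministic population $r_N$ with $\varrho_N:=r_N\cdot u\to\infty$. We keep the formula $a_N=1/\Psi(1/\varrho_N)$. The setting of Section 2 is $r_N=Ne_k$.

Take independent rules $R_{s,i}$, $i\ge1$, with laws $p_s$. Explore the trees one after another, giving the rule $R_{s,i}$ to the $i$th particle of type $s$ that is explored. This produces a forest with the correct law, and

$$G_N(h)=\sum_s\sum_{i\le T_{N,s}}h(R_{s,i}).$$

Every particle is a root or a child, so $G_N(X)=T_N-r_N$. Hence

$$T_N(I-M)=r_N+G_N(\xi),\qquad G_N(\eta)=-\varrho_N. \tag{3.3}$$

Put $S_s(n)=\sum_{i\le n}\xi(R_{s,i})$. A centered variable $Z$ satisfies $\mathbb E|Z|=2\mathbb EZ^-\le2\mathbb Ee^{-Z}$. Doob's inequality therefore gives, for each coordinate $j$ and all $b,A>0$,

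$$\mathbb P\Big(\max_{i\le n}|S_{s,j}(i)|>Ab\Big)\le\frac2A\exp\{nK_s(e_j/b)\}. \tag{3.4}$$

Finally, let $\psi_N(z)=a_N\Psi(z/\varrho_N)$, so that $\psi_N(1)=1$. By Lemma 1(a), every subsequence of these convex functions has a further subsequence that converges pointwise. Each limit $\psi$ satisfies

$$\min(z,z^2)\le\psi(z)\le\max(z,z^2). \tag{3.5}$$

Thus $\psi$ is an increasing bijection of $[0,\infty)$, and $\psi_N^{-1}\to\psi^{-1}$ along that subsequence.

**Lemma 3.** *For $\lambda>0$,*

$$\mathbb Ee^{-\lambda|T_N|/a_N}=\exp\{-(1+o(1))\psi_N^{-1}(\lambda)\}. \tag{3.6}$$

*The sequence $|T_N|/a_N$ is tight in $(0,\infty)$. Both $S_s(T_{N,s})$ and $T_N-|T_N|v$ are $O_P(\varrho_N)$.*

*Proof.* The left side of (3.6) equals $\exp\{-r_N\cdot x(\lambda/a_N)\}$, so (3.6) follows from (3.2). By (3.5), all its limit points lie between $e^{-\lambda}$ and $e^{-\sqrt\lambda}$. Letting $\lambda\to0$ and $\lambda\to\infty$ gives tightness in $(0,\infty)$.

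By Lemma 1(c), $K_s(e_j/\varrho_N)\le C/a_N$. Since $T_{N,s}=O_P(a_N)$, (3.4) gives $S_s(T_{N,s})=O_P(\varrho_N)$. The last claim follows from (3.3) and (1.1). ∎

## 4. A limit theorem for additive functions

Given functions $h_N$ from rules to $\mathbb R^d$, put

$$Z_{N,s}(t)=\sum_{i\le v_sa_Nt}\big(h_N(R_{s,i}),\ \eta(R_{s,i})/\varrho_N\big).$$

**Theorem 6.** *Suppose that each sequence $Z_{N,s}(1)$ is tight and that $\sum_sZ_{N,s}(1)$ converges in distribution. Let $(Y,U)$ be the Lévy process with this limit as its law at time 1, and let $\tau=\inf\{t:U(t)<-1\}$. Then $\log\mathbb Ee^{-zU(1)}=\lim\psi_N(z)$ for $z\ge0$, and*

$$(G_N(h_N),\,T_N/a_N)\xrightarrow{\mathcal D}(Y(\tau),\,\tau v).$$

*Proof.* It suffices to find, within any subsequence, a further subsequence along which the conclusion holds. By (F1), we may assume that the processes $Z_{N,s}$ converge to independent Lévy processes $Z_s=(Y_s,U_s)$ with sum $(Y,U)$. Since $\eta$ is bounded below, no $U_s$ has negative jumps.

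The last component of $\sum_sZ_{N,s}(1)$ has Laplace transform

$$\prod_s\big(1+K_s(zu/\varrho_N)\big)^{\lfloor v_sa_N\rfloor}=\exp\{\psi_N(z)+o(1)\}.$$

This is bounded in $N$ for each $z$, which gives uniform integrability. Hence $\psi_N$ converges to the Laplace exponent $\psi$ of $U$.

Put $t_{N,s}=T_{N,s}/(v_sa_N)$. By Lemma 3 and $\varrho_N=o(a_N)$, we may also assume that all the $t_{N,s}$ converge to one variable $W\in(0,\infty)$, jointly with the processes. By Skorokhod's representation theorem, we may take the convergence to be almost sure. By (3.6) and (F2), *$W$ has the same law as $\tau$*.

Every limit point of $Z_{N,s}(t_{N,s})$ is either $Z_s(W-)$ or $Z_s(W)$. By (3.3),

$$\sum_sZ_{N,s}(t_{N,s})=(G_N(h_N),-1). \tag{4.1}$$

Since $U_s(W-)\le U_s(W)$, it follows that $U(W-)\le-1$. Hence $\tau_y\le W$ for every $y<1$. By (F2), $\tau_y\uparrow\tau$ a.s. as $y\uparrow1$. Thus $\tau\le W$ a.s., and equality of the laws forces $W=\tau$ a.s.

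Finally, $\tau_y<\tau$ for $y<1$, because $U(\tau_y)=-y$. Quasi-left-continuity of $(Z_1,\dots,Z_V)$ shows that each $Z_s$ is a.s. continuous at $\tau$. Therefore $Z_{N,s}(t_{N,s})\to Z_s(\tau)$, and (4.1) completes the proof. ∎

## 5. Limit laws for the type counts

This section proves Theorem 1. Part (a) is contained in Lemma 3.

Put $\Phi(\theta)=E[(X\cdot u)^2e^{-\theta X\cdot u}]$. By (F3), condition (2.2) says that $\Phi$ is regularly varying at 0 with index $\alpha-2$.

Now $\Psi''(\theta)=E\eta^2e^{-\theta\eta}$ and $\eta-X\cdot u$ is bounded. Hence $\Psi''/\Phi$ has a finite positive limit at 0, equal to 1 if $\sigma=\infty$. Integrating twice shows that (2.2) implies regular variation of $\Psi$ with index $\alpha$. For $\alpha>1$ the converse holds by the monotone density theorem ([7], Section 1.7), since $\Phi$ is monotone.

*Proof of (c).* Under (2.2), $\psi_N(z)\to z^\alpha$. Lemma 3 gives the assertion for $\alpha>1$, and it gives $T_N/a_N\to v$ in probability for $\alpha=1$.

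Let $\alpha=1$. Write $m_{s,N}$ for the rows of $M_N$, and take $h_N=(X-m_{J,N})/d_N$. By (F3),

$$a_NP(X\cdot u>yd_N)\to1/y,\qquad a_Nd_N^{-2}E[(X\cdot u)^2;X\cdot u\le yd_N]\to y. \tag{5.1}$$

Split $h_N$ as

$$d_N^{-1}\big(X1_{\{X\cdot u\le d_N\}}-m_{J,N}\big)+d_N^{-1}X1_{\{X\cdot u>d_N\}}.$$

In $Z_{N,s}(1)$, the first terms are centered and have bounded total variance. Only $O_P(1)$ of the second terms are nonzero, and their maximum is $O_P(1)$. Together with (3.4), this shows that each $Z_{N,s}(1)$ is tight.

By (5.1) and the classical criterion for triangular arrays ([12], Chapter 15),

$$\sum_s\sum_{i\le v_sa_N}h_N(R_{s,i})\cdot u\xrightarrow{\mathcal D}W_1.$$

Apply Theorem 6 along subsequences, where now $\tau=1$. It shows that $G_N(h_N)$ is tight and that $G_N(h_N)\cdot u\xrightarrow{\mathcal D}W_1$.

Since $M_N\le M$ and $M_N\ne M$, we have $\varepsilon_N>0$. The identity $d_NG_N(h_N)=T_N(I-M_N)-Ne_k$ gives

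$$\frac{\varepsilon_N}{d_N}\Big(T_N-Ne_k(I-M_N)^{-1}\Big)=G_N(h_N)\,\varepsilon_N(I-M_N)^{-1}.$$

As $M_N\to M$ and the eigenvalue 1 of $M$ is simple, $\varepsilon_N(I-M_N)^{-1}\to u^tv$. This proves (c). ∎

*Proof of (b).* Sufficiency follows from (c). Conversely, suppose that $(T_N-\mu_N)/c_N$ has a nonconstant limit. That limit is stable, of some index $\beta$.

Every coordinate of $E_kf$ is infinite. Otherwise the equation $E_kf=e_k+(E_kf)M$ and irreducibility would make all of them finite, and multiplication by $u^t$ would give $u_k=0$. Hence $\beta\le1$.

The Lévy measure of the limit is nonzero and is carried by the nonnegative orthant. The sum of the coordinates of the limit is therefore nonconstant, and $|\omega|$ is attracted to a stable law of index $\beta$. By (F3) and (3.2), both $x_k$ and $\Psi^{-1}$ are regularly varying at 0 with index $\beta$.

If $\beta<1$, then $\Psi$ is regularly varying with index $\alpha=1/\beta$, and $\alpha\le2$ by (3.5). This gives (2.2).

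If $\beta=1$, regular variation of $\Psi$ is not enough, and we use second derivatives. The monotone density theorem gives $x_k'(t)\sim x_k(t)/t$, which is slowly varying. Moreover,

$$-x_k''(t)=e^{x_k(t)}E_k\big[|\omega|^2e^{-t|\omega|}\big]-x_k'(t)^2,$$

so $-x_k''$ is regularly varying with index $-1$ by (F3).

Write $x=x(t)$ and $\theta=v\cdot x(t)$. Tilt each $p_s$ by the weight $e^{-X\cdot x}$. Let $M(t)$ be the tilted mean matrix, and let $\nu_s\ge0$ be the tilted variance of $X\cdot x'$ for type $s$. The equation $x_s=t-\log E_se^{-X\cdot x}$, differentiated twice, gives

$$(x')^t=\mathbf 1^t+M(t)(x')^t,\qquad (x'')^t=M(t)(x'')^t-\nu^t. \tag{5.2}$$

We have $M(t)\to M$ as $t\downarrow0$. Put

$$\pi=v(M-M(t))=\sum_sv_s\frac{\nabla K_s(x)}{1+K_s(x)}.$$

Then $\pi\to0$. By Lemma 1 and (3.2), $|\pi|\le C\Psi(\theta)/\theta=O(t/\theta)$. Multiplying (5.2) on the left by $v$ gives

$$\pi\cdot x'=1,\qquad v\cdot\nu=-\pi\cdot x''. \tag{5.3}$$

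Hence $|x'|\to\infty$ and $\nu=o(|x''|)$. Now (5.2) and (1.1) imply

$$x'=\theta'(u+o(1)),\qquad x''=\theta''(u+o(1)).$$

In particular $\theta'\sim\theta/t$, so $\theta'|\pi|=O(1)$. The first identity in (5.3) then gives $\theta'\,\pi\cdot u\to1$, and the second gives $v\cdot\nu\sim-\theta''/\theta'$. Consequently

$$B(t):=\frac{v\cdot\nu}{(\theta')^2}\sim-\frac{\theta''}{(\theta')^3}$$

is regularly varying at 0 with index $-1$.

The tilted means are bounded and $B(t)\to\infty$, so $B(t)\sim E[(X\cdot x'/\theta')^2e^{-X\cdot x}]$. Since $X\ge0$ and $u>0$, for each $\epsilon>0$ and all small $t$,

$$(1-\epsilon)\,\Phi((1+\epsilon)\theta)\le B(t)\le(1+\epsilon)\,\Phi((1-\epsilon)\theta).$$

The function $t\mapsto\theta$ is continuous, strictly increasing and regularly varying with index 1. Thus $B$, as a function of $\theta$, is regularly varying with index $-1$. Letting $\epsilon\downarrow0$ in the last display shows that $\Phi$ is asymptotic to this function. This is (2.2) with $\alpha=1$. ∎

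## 6. Limit laws for the type frequencies

The converse in Theorem 2 rests on the fact that the stopped Lévy process determines the whole process.

**Lemma 4.** *Let $(Y,U)$ be a Lévy process, where $U$ has no negative jumps and has a Laplace exponent satisfying (3.5). Suppose that $\kappa(y,z)$ is finite for $y\ge0$, $z\ge0$. Then (2.5) holds, and the law of $(Y(\tau),\tau)$ determines the law of $(Y,U)$.*

*Proof.* Change measure by the martingale $\exp\{-y\cdot Y(t)-zU(t)-t\kappa(y,z)\}$. Under the new measure, $U$ is a Lévy process with mean $-\partial_z\kappa(y,z)<0$, so $\tau<\infty$ a.s. Optional stopping and $U(\tau)=-1$ give (2.5).

The function $\kappa$ is convex and continuous on the closed orthant, with $\kappa(0,1)=1$ and $\kappa(0,2)\ge2$. Hence $\partial_z\kappa(y,z)>0$ for $z>2$ and all small $y>0$. Since $\tau>0$, for such $(y,z)$ the number $\kappa(y,z)$ is the unique $q$ with

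$$\mathbb Ee^{-y\cdot Y(\tau)-q\tau}=e^{-z}.$$

So the law of $(Y(\tau),\tau)$ determines the Laplace transform of $(Y(1),U(1))$ on a nonempty open set, and hence determines its law. ∎

*Proof of Theorem 2.* The vector $T_N(I-M)$ is orthogonal to $u$. By (3.3), it agrees with $G_N(\xi')$ outside coordinate $k$. It therefore equals $G_N(\xi')(I-u_k^{-1}u^te_k)$, and (1.1) gives (2.3). The map $y\mapsto y\Lambda_k$ is injective on $\{y:y_k=0\}$, which we identify with $\mathbb R^{V-1}$.

For small $\theta$,

$$c\theta^2\le\sum_{j\ne k}K(\theta e_j)\le C\Psi(\theta).$$

With Lemma 1(a), this yields $c\sqrt{a_N}\le b_N\le CN$.

Take $h_N=\xi'/b_N$. Each $Z_{N,s}(1)$ is tight by (2.4) and (3.4). For $y\ge0$ with $y_k=0$ and $z\ge0$, put

$$\kappa_N(y,z)=a_NK(y/b_N+zu/\varrho_N).$$

By convexity, Lemma 1(a), (2.1) and (2.4), $\kappa_N(y,z)$ is bounded in $N$.

Both $\Xi_N$ and $\sum_sZ_{N,s}(1)$ have Laplace transform $\exp\{\kappa_N+o(1)\}$. Both are centered, and hence tight by the inequality preceding (3.4). So along any subsequence, each converges in distribution exactly when $\kappa_N$ converges pointwise, and their limits then coincide. By (2.4), each limit satisfies

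$$\sum_{j\ne k}\kappa(e_j,0)=1. \tag{6.1}$$

If $\Xi_N$ converges, Theorem 6 and (2.3) give the limits in (b), and Lemma 4 gives (2.5). Since $\Xi_N$ is tight, $\Theta_N$ is tight as well, and all its limit laws arise in this way. If $\Theta_N$ converges, Lemma 4 and the injectivity of $\Lambda_k$ show that $\Xi_N$ has only one limit law. This proves (b).

If $Y(\tau)=0$ a.s., then Lemma 4, applied to $(Y,U)$ and $(0,U)$, gives $Y=0$. This contradicts (6.1), and (a) follows.

For (c), call the limit $(H',H)$. By (a) and Theorem 1(a), the ratios $B_N/b_N$ and $A_N/a_N$ stay in a compact subset of $(0,\infty)$. Suppose they tend to $\lambda'$ and $\lambda$ along a subsequence. Then $(\lambda'H',\lambda H)$ has the law of $(Y(\tau)\Lambda_k,\tau)$ for some process as in (b).

The identity $\mathbb Ee^{-\lambda H}=\mathbb Ee^{-\tau}=e^{-1}$ determines $\lambda$. Lemma 4 then determines the law of $Y^*=Y/\lambda'$. By (6.1), $\lambda'$ solves

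$$\sum_{j\ne k}\log\mathbb Ee^{-\lambda'Y_j^*(1)}=1.$$

The left side is convex in $\lambda'$ and vanishes at 0, so the solution is unique. Thus both ratios converge. ∎

*Proof of Corollary 1.* Row $s$ of $\hat M_N-M$ is $S_s(T_{N,s})/T_{N,s}$. It tends to 0 a.s. by the strong law, because $T_{N,s}\to\infty$ a.s. It is $O_P(N/a_N)$ by Lemma 3. Since the eigenvalue 1 is simple, the normalized eigenvectors are smooth functions of the matrix near $M$. ∎

## 7. Limit laws for the frequencies of branching rules

*Proof of Theorem 3.* We allow any initial populations with $\varrho_N\to\infty$.

Suppose first that $g$ is bounded, and take $h_N=g/\sqrt{a_N}$. Each $Z_{N,s}(1)$ is tight. Since $E_sg=0$ and $\eta$ is integrable and bounded below, dominated convergence gives

$$E_s[e^{-z\eta/\varrho_N}g]=-\frac z{\varrho_N}\big(E_s[\eta g]+o(1)\big).$$

Also $\sqrt{a_N}/\varrho_N\to\sqrt2/\sigma$, where the limit is 0 if $\sigma=\infty$. Expand $\exp(-y\cdot g/\sqrt{a_N})$ to second order. For $y\in\mathbb R^d$ and $z\ge0$, the logarithm of the Laplace transform of $\sum_sZ_{N,s}(1)$ is then

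$$\psi_N(z)+\sqrt2\,z\,(y\cdot\gamma)+\tfrac12E(y\cdot g)^2+o(1).$$

Thus Theorem 6 applies along any subsequence on which $\psi_N$ converges, and it gives

$$G_N(g)/\sqrt{|T_N|}\xrightarrow{\mathcal D}Y(\tau)/\sqrt\tau.$$

If $\sigma=\infty$, then $Y$ is a Brownian motion independent of $U$. Hence $Y(\tau)/\sqrt\tau$ has the law of $\Gamma$, whatever the subsequence.

If $\sigma<\infty$, then $\psi(z)=z^2$, and $(Y,U/\sqrt2)$ is a Brownian motion whose law at time 1 is that of $(\Gamma,\zeta)$. Write $Y=\gamma U/\sqrt2+Y^\perp$, with $Y^\perp$ independent of $U$. Then

$$\frac{Y(\tau)}{\sqrt\tau}=-\frac{\gamma}{\sqrt{2\tau}}+\frac{Y^\perp(\tau)}{\sqrt\tau}.$$

The last term is independent of $\tau$ and has the law of $\Gamma-\gamma\zeta$. The variable $2\tau$ is the passage time of a standard Brownian motion to $-1$, so $1/\sqrt{2\tau}$ has the law of $|\zeta|$. The sum therefore has the law of $\Gamma$ given $\zeta<0$.

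For general $g$, choose bounded $g_m$ with $E_sg_m=0$ for all $s$ and $E|g-g_m|^2\to0$. Kolmogorov's inequality and the tightness of $|T_N|/a_N$ in $(0,\infty)$ give

$$\lim_{m\to\infty}\limsup_{N\to\infty}\mathbb P\Big(|G_N(g-g_m)|>\epsilon\sqrt{|T_N|}\Big)=0\qquad(\epsilon>0).$$

The limit law depends continuously on $g\in L^2(P)$, which completes the proof. ∎

## 8. Reducible processes

*Proof of Theorem 4.* Keep only the particles of type $k$ and of the chosen types, and attach each to its nearest retained ancestor. Let the new rule of a particle record its old rule together with its new children. The result is a GW process with finitely many types and a.s. finite trees, and the statistic is unchanged. So we may assume that $V<\infty$ and that all types are accessible from $k$.

Order the communicating classes so that no particle has a child in an earlier class. By the extinction criterion [2], applied to truncated offspring laws if necessary, each $M_{\mathcal C}$ is finite and has spectral radius at most 1.

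Condition on the rules applied in the classes preceding $\mathcal C$. The particles of $\mathcal C$ then form an irreducible forest, or a forest of isolated roots, with some initial population $r_N$. We have $|r_N|\to\infty$ a.s., because infinitely many of the trees enter $\mathcal C$.

It suffices to show that the contribution of $\mathcal C$ has the required chi-square limit for every deterministic sequence with $|r_N|\to\infty$. Successive conditioning then shows that the contributions of the classes are asymptotically independent.

If $\mathcal C$ is critical, apply Theorem 3 to the vector of functions (2.6). The contribution converges to an even function of $\Gamma$, under the conditioning $\zeta<0$. Since $(\Gamma,\zeta)$ and $(-\Gamma,-\zeta)$ have the same law, the conditioning does not change the law of an even function. The vector $\Gamma$ consists of independent blocks with multinomial covariance matrices, one for each type. The limit is therefore the classical chi-square law.

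If $\mathcal C$ is subcritical, the law of large numbers shows that its type counts equal

$$r_N(I-M_{\mathcal C})^{-1}+o_P(|r_N|).$$

Each coordinate of the first term is at least $c|r_N|$. Anscombe's theorem, applied to the independent sequences $(R_{s,i})_{i\ge1}$, gives the same Gaussian blocks and hence the same limit. ∎

*Proof of Theorem 5.* Let $x_s(w)=-\log E_se^{-w\cdot f}$. We first show that

$$x_s(tw)\sim\tilde x_s(tw)\qquad(t\downarrow0) \tag{8.1}$$

for all $s$ and $w>0$, by induction over the classes.

Write $x=x(tw)$. For $s\in\mathcal C$, put $\delta_s=tw_s+\sum_{j\notin\mathcal C}M_{sj}x_j$. By the induction hypothesis, $\delta_s\sim\iota_s$. Let $x^{\mathcal C}$ be $x$ with the coordinates outside $\mathcal C$ set to zero.

The function $K_s$ depends only on the coordinates $j$ with $M_{sj}>0$, and its gradient tends to 0 at the origin. Hence

$$\log(1+K_s(x))=\log(1+K_s(x^{\mathcal C}))+o(\delta_s).$$

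Conditioning on the rule at the root therefore gives

$$x_s-\sum_{j\in\mathcal C}M_{sj}x_j=(1+o(1))\,\iota_s-\log(1+K_s(x^{\mathcal C})),\qquad s\in\mathcal C.$$

If $\mathcal C$ is critical, Lemma 2 yields (8.1) on $\mathcal C$. If $\mathcal C$ is subcritical, the last term is $o(|x^{\mathcal C}|)$. Then (8.1) follows because $(I-M_{\mathcal C})^{-1}$ has positive entries.

The Laplace transform of $T_N/A_N$ is $\exp\{-Nx_k(w/A_N)\}$. Suppose that $L$ exists. Then $t\mapsto\tilde x_k(t\mathbf 1)$ is regularly varying, with some index $\beta$. Since $\Psi_{\mathcal C}^{-1}(t)\le C\sqrt t$ for small $t$, we have $\tilde x_k(t\mathbf 1)\le Ct^{2^{-V}}$, so $\beta>0$.

With the stated $A_N$, (8.1) gives $Nx_k(w/A_N)\to L(w)$. Also $L(\lambda\mathbf 1)=\lambda^\beta\to0$ as $\lambda\downarrow0$. The continuity theorem gives convergence in distribution, and the limit is not a.s. zero because $L(\mathbf 1)=1$.

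Conversely, suppose that $T_N/A_N$ converges to a limit that is not a.s. zero. Then $Nx_k(w/A_N)\to L_0(w)\in(0,\infty)$ for each $w>0$, and $A_N\to\infty$. For small $t$, let $N$ be the largest index with $t\le1/A_N$. Then

$$x_k(w/A_{N+1})\le x_k(tw)\le x_k(w/A_N).$$

Hence $x_k(tw)/x_k(t\mathbf 1)\to L_0(w)/L_0(\mathbf 1)$, and (8.1) shows that $L$ exists.

Finally, if $\sigma_{\mathcal C}<\infty$, then $\Psi_{\mathcal C}^{-1}(t)\sim\sqrt{2t}/\sigma_{\mathcal C}$. When this holds for all critical classes, induction over the classes gives $\tilde x_k(tw)\sim c(w)t^{2^{-D}}$ with $c(w)>0$. This proves the last assertion. ∎
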